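\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\U}{\mathcal U}
\newcommand{\act}{\triangleleft}

\title{On the Oudom--Guin theorem: a proof by adjoining one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

J.-M. Oudom and D. Guin proved in \cite{O-G} that the product $\circ$ of a pre-Lie algebra $L$ extends to the symmetric algebra $S(L)$, and that the formula $A*B=(A\circ B_{(1)})B_{(2)}$ turns $S(L)$ into a Hopf algebra isomorphic to $\U(L_{Lie})$. Their proof builds $\circ$ by recursion and reaches the associativity of $*$ through a chain of inductions. Other approaches can be found in the works of I. Angiono, C. Galindo and L. Vendramin \cite{A-G-V}, R. Bandiera \cite{B}, D. Grinberg \cite{G}, D. Manchon \cite{M} and T. Schedler \cite{S}. The shortest one we know, that of \cite{M} and \cite{B}, uses two actions of $L_{Lie}$ on $S(L)$ to transport the product of $\U(L_{Lie})$. A further argument is then needed to see that the transported product is given by the above formula.

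The purpose of this note is to give a simpler proof of the whole statement, formula included. We adjoin to $S(L)$ a group-like variable $e$, and we let $X\in L$ act on $S(L)[e]$ by the derivation
\[
T\longmapsto T\circ X\quad (T\in L),\qquad\qquad e\longmapsto Xe .
\]
There is now a single action. As it is an action by derivations, its properties need only be checked on $T$ and $e$. The isomorphism is obtained by acting on $e$, and \emph{the formula for $A*B$ is the Leibniz rule for the product $Ae$}. Bijectivity comes from the same leading term argument as in \cite{O-G}.

The first part contains the definition of pre-Lie algebras and the example which suggests the variable $e$. In the second part we construct the action. In the third part we deduce the theorem, and then the identities which served in \cite{O-G} to prove it. The last part compares the argument with the earlier ones.

Everything takes place over an arbitrary commutative ring $\Bbbk$. No assumption is made on the underlying module of $L$, and the Poincar\'e--Birkhoff--Witt theorem is not used.

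\section{Pre-Lie algebras.}

\begin{definition}
Let $L$ be a module with a bilinear product $\circ$, and put $[X,Y]=X\circ Y-Y\circ X$. One calls $L$ a (right) pre-Lie algebra if, for all $T$, $X$, $Y$ in $L$,
\begin{equation}\label{prelie}
(T\circ X)\circ Y-(T\circ Y)\circ X\,=\,T\circ [X,Y].
\end{equation}
\end{definition}

The sum of \eqref{prelie} over the cyclic permutations of $T$, $X$, $Y$ is the Jacobi identity. The resulting Lie algebra is written $L_{Lie}$.

\subsection{The guiding example: an extra root.}

This example is only a motivation and is not used in the proofs. Rooted trees span a pre-Lie algebra, in which $T\circ X$ is the sum of the graftings of $X$ on the vertices of $T$ \cite{Ch-L}. Let $\mathcal B_+(A)$ be the tree obtained by joining the trees of a forest $A$ to a new root. A grafting on $\mathcal B_+(A)$ occurs either at the new root or in $A$, so that
\[
\mathcal B_+(A)\circ X\,=\,\mathcal B_+(AX+A\circ X).
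\]
More generally $\mathcal B_+(A)\circ B=\mathcal B_+(A*B)$. This is in essence how R. Grossman and R. Larson define their product \cite{G-L}; see also \cite[Section 3]{O-G}. Thus, for trees, $*$ is a special case of $\circ$. An arbitrary pre-Lie algebra has no extra root to offer. We will supply one formally, with $Ae$ in the role of $\mathcal B_+(A)$.

\section{The action on $\boldsymbol{S(L)[e]}$.}

\begin{notation}
Let $L$ be a pre-Lie algebra. The letters $T$, $X$, $Y$ stand for elements of $L$, and $A$, $B$, $C$ for elements of $S(L)$. We write $\U$ for $\U(L_{Lie})$ and $\star$ for its product. Both $S(L)$ and $\U$ are Hopf algebras in which the elements of $L$ are primitive. Coproducts are written $\Delta(a)=a_{(1)}\otimes a_{(2)}$, and counits $\varepsilon$.
\end{notation}

\begin{definition}
Let $P=S(L)[e]=S(L\oplus\Bbbk e)$. We extend the coproduct of $S(L)$ to an algebra morphism $\Delta:P\to P\otimes P$ by $\Delta(e)=e\otimes e$. For $X$ in $L$, we denote by $a\mapsto a\act X$ the derivation of $P$ such that
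\[
T\act X=T\circ X\qquad\hbox{and}\qquad e\act X=Xe .
\]
\end{definition}

This derivation exists and is linear in $X$, since any linear map $M\to S(M)$ extends uniquely to a derivation of $S(M)$. It preserves each symmetric power $S^n(L)$.

\begin{lemma}\label{action}
These derivations define a right action of $\U$ on $P$. For $a$, $b$ in $P$ and $u$ in $\U$,
\[
\begin{array}{cl}
(i) & (ab)\act u\,=\,(a\act u_{(1)})(b\act u_{(2)}),\\[2pt]
(ii)& \Delta(a\act u)\,=\,(a_{(1)}\act u_{(1)})\otimes(a_{(2)}\act u_{(2)}).
\end{array}
\]
\end{lemma}

\begin{proof}
We need $(a\act X)\act Y-(a\act Y)\act X=a\act[X,Y]$. Both sides are derivations in $a$, so it is enough to look at the generators. For $a=T$ this is \eqref{prelie}. For $a=e$ it follows from $(e\act X)\act Y=(X\circ Y+XY)e$.

Let $\U$ act on $P\otimes P$ through its coproduct. Then $(i)$ and $(ii)$ say that the product and the coproduct of $P$ are $\U$-linear. As $L$ generates $\U$, we may take $u=X$. Now $(i)$ is the definition of a derivation. Since $X$ also acts on $P\otimes P$ by a derivation, the elements $a$ such that $\Delta(a\act X)=\Delta(a)\act X$ form a subalgebra. It contains $T$ because $T$ and $T\circ X$ are primitive, and it contains $e$ because $\Delta(Xe)=Xe\otimes e+e\otimes Xe$.
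\end{proof}

Both $S(L)$ and $S(L)e$ are stable under $\U$, the latter because $(Ae)\act X=(AX+A\act X)e$. We can therefore define a linear map $\varphi:\U\to S(L)$ by
\[
e\act u\,=\,\varphi(u)\,e .
\]
It satisfies $\varphi(1)=1$, $\varphi(X)=X$ and
\begin{equation}\label{step}
\varphi(u\star X)\,=\,\varphi(u)X+\varphi(u)\act X .
\end{equation}

\begin{lemma}\label{iso}
The map $\varphi$ is an isomorphism of coalgebras.
\end{lemma}

\begin{proof}
Take $a=e$ in (\ref{action}.$ii$), then set $e=1$ in both factors. This gives $\Delta\varphi(u)=\varphi(u_{(1)})\otimes\varphi(u_{(2)})$.

By \eqref{step}, $\varphi(X_1\star\cdots\star X_n)$ is $X_1\cdots X_n$ plus terms of lower degree. Let $\U_n$ be the span of the products of at most $n$ elements of $L$, with $\U_{-1}=0$. Modulo $\U_{n-1}$, the factors of $X_1\star\cdots\star X_n$ commute, so $X_1\cdots X_n\mapsto X_1\star\cdots\star X_n$ defines a surjection $S^n(L)\to\U_n/\U_{n-1}$. The map $\U_n/\U_{n-1}\to S^n(L)$ induced by $\varphi$ is a left inverse of this surjection, hence is bijective. As this holds for all $n\geq 0$, $\varphi$ is bijective. It preserves the counits, since a coproduct has at most one counit.
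\end{proof}

\section{The products $\boldsymbol\circ$ and $\boldsymbol *$.}

\begin{proposition}[{\cite[2.7]{O-G}}]\label{circ}
Exactly one bilinear product $\circ$ on $S(L)$ extends that of $L$ and satisfies
\[
\begin{array}{cl}
(i)  & A\circ 1\,=\,A,\\[2pt]
(ii) & T\circ (BX)\,=\,(T\circ B)\circ X-T\circ(B\circ X),\\[2pt]
(iii)& (AB)\circ C\,=\,(A\circ C_{(1)})(B\circ C_{(2)}).
\end{array}
\]
It is given by $A\circ B=A\act\varphi^{-1}(B)$.
\end{proposition}

\begin{proof}
Define $\circ$ by this formula. As $\varphi(X)=X$ and $\varphi(1)=1$, it extends the product of $L$ and satisfies $(i)$. By (\ref{iso}), $(iii)$ is (\ref{action}.$i$). If $B=\varphi(v)$, then $BX+B\circ X=\varphi(v\star X)$ by \eqref{step}. Hence
\begin{equation}\label{rec}
A\circ(BX+B\circ X)\,=\,A\act(v\star X)\,=\,(A\circ B)\circ X ,
\end{equation}
which contains $(ii)$.

Uniqueness holds because, as in \cite{O-G}, the three rules compute every product. By $(i)$ and $(iii)$, $B\mapsto B\circ X$ is a derivation, so it is $B\mapsto B\act X$ and preserves degrees. Then $(i)$ and $(ii)$ determine $T\circ B$ by induction on the degree of $B$, and $(iii)$ determines $A\circ B$ for all monomials $A$ of positive degree. Lastly, for $C$ of positive degree, $1\circ C=(1\circ C_{(1)})(1\circ C_{(2)})$ reduces by induction to $1\circ C=2\,(1\circ C)$, that is, to $1\circ C=0$.
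\end{proof}

\begin{theorem}[{\cite[2.10 and 2.12]{O-G}}]\label{main}
The product $A*B:=(A\circ B_{(1)})B_{(2)}$ is associative, $(S(L),*,\Delta)$ is a Hopf algebra, and $\varphi:\U(L_{Lie})\to(S(L),*,\Delta)$ is an isomorphism of Hopf algebras which is the identity on $L$.
\end{theorem}

\begin{proof}
Let $A=\varphi(u)$ and $B=\varphi(v)$. By the Leibniz rule (\ref{action}.$i$) and by (\ref{iso}),
\[
\varphi(u\star v)\,e\,=\,(e\act u)\act v\,=\,(Ae)\act v\,=\,(A\act v_{(1)})(e\act v_{(2)})\,=\,(A\circ B_{(1)})B_{(2)}\,e .
\]
So the coalgebra isomorphism $\varphi$ carries $\star$ to $*$. The associativity, the unit, the compatibility with $\Delta$ and the antipode are all inherited from $\U$.
\end{proof}

The identities from which associativity is deduced in \cite{O-G} were not needed. They now follow without computation.

\begin{corollary}[{\cite[2.8]{O-G}}]
The product $\circ$ of $S(L)$ satisfies \eqref{rec} and
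\[
\begin{array}{clccl}
(i)& 1\circ A=\varepsilon(A), &\quad& (iii)& \Delta(A\circ B)=(A_{(1)}\circ B_{(1)})\otimes(A_{(2)}\circ B_{(2)}),\\[2pt]
(ii)& \varepsilon(A\circ B)=\varepsilon(A)\varepsilon(B), && (iv)& (A\circ B)\circ C=A\circ(B*C).
\end{array}
\]
\end{corollary}

\begin{proof}
The action of $L$ kills $1$ and preserves degrees, whence $(i)$ and $(ii)$. Through $\varphi$, $(iii)$ is (\ref{action}.$ii$), and $(iv)$ says that $S(L)$ is a right $\U$-module.
\end{proof}

\begin{remark}
It is common to adjoin a unit $t$ to a pre-Lie algebra; see for instance \cite{D-S-V}. As $t\circ X=X$, the rule $e\act X=Xe$ is the one that $\exp(t)$ would obey in characteristic zero. Taking $e$ as a variable avoids both denominators and completions.
\end{remark}

\section{The link with the earlier proofs.}

The original proof \cite{O-G} checks that the recursion defining $T\circ (X_1\cdots X_n)$ is symmetric in the $X_i$. It then proves three identities by induction and computes $(A*B)*C$. None of these steps appears above. Schedler \cite[Section 2]{S} constructs $\varphi^{-1}$ degree by degree, which also requires a symmetry check, and assumes the graded Poincar\'e--Birkhoff--Witt theorem for $L_{Lie}$. He removes this assumption by means of Stover's theorem on twisted Lie algebras.

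The closest argument is the one in \cite[Theorem 19]{M}, to which the present proof owes its plan of defining $\varphi$ by acting on a vector. It is developed in \cite[Section 3]{B} and \cite{G}, and for post-Lie algebras in \cite[Section 3]{M-Q}. In our conventions, it uses two families of operators on $S(L)$:
\[
D_X(A)=A\act X\qquad\hbox{and}\qquad M_X(A)=AX+D_X(A).
\]
The corresponding modules are our submodules $S(L)$ and $S(L)e$ of $P$, and the map $\varphi$ is the same. To obtain (\ref{main}) along this route, one establishes that:
\begin{enumerate}
\item[(a)] the $D_X$ form a representation of $L_{Lie}$;
\item[(b)] so do the $M_X$, by (a) and the commutation relations between derivations and multiplications;
\item[(c)] the $M_X$ are coderivations, so that $\varphi$ is a morphism of coalgebras;
\item[(d)] $\varphi$ is bijective;
\item[(e)] the two representations are tied by the cocycle identity $\varphi(u\star v)=(\varphi(u)\act v_{(1)})\,\varphi(v_{(2)})$.
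\end{enumerate}
Step (e) is what identifies the transported product with that of Oudom and Guin, if one does not wish to rely on their lemmas. It is proved by an induction with Sweedler components in \cite[Section 4]{A-G-V}, and in another form in \cite[Section 1.2]{S}.

The operators $M_X$ are not derivations of $S(L)$, which is why they call for a treatment of their own. What this note adds is the observation that $D_X$ and $M_X$ are the restrictions of one derivation of the bialgebra $S(L)[e]$. Steps (a), (b) and (c) then merge into the check on generators of (\ref{action}). Step (d) is unchanged. Step (e) no longer needs an argument of its own: the rule (\ref{circ}.$iii$) and the formula for $*$ are the same Leibniz rule, applied to $AB$ and to $Ae$.

\end{document}
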